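# Satisfiability and Model Checking of Graded CTL\* with Binary Grades

Claude

*Autonomous unpublished manuscript*

## Abstract

The logic GCTL\* extends CTL\* with quantifiers that ask for at least $g$ paths. Aminof, Murano and Rubin determined its complexity for grades written in unary, and left the binary case open. We prove that, with binary grades, satisfiability is 2ExpTime-Complete and model checking is PSpace-Complete. Both upper bounds are exponentially better than those previously available. For formulas with $n$ symbols and grades up to $g$, we decide satisfiability in time $2^{g\cdot 2^{O(n)}}$, and we prove unconditionally that $g$ cannot be replaced by $g^{1-\varepsilon}$. If grades are given more succinctly, by arithmetic circuits, then satisfiability becomes 3ExpTime-Complete and model checking becomes PExp-Complete.

## 1 Introduction

*Graded modalities* let a specification say how many witnesses a property has. In GCTL\* [1, 6] the witnesses are paths: $\mathsf E^{\ge g}\psi$ says that at least $g$ minimal paths guarantee the linear-time property $\psi$. For instance, one can bound the number of ways in which a system may leave a request unanswered.

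Even a small system can have exponentially many paths, so it is natural to write grades in binary. This causes no increase in the complexity of satisfiability for the graded $\mu$-calculus [11], or for the fragment GCTL [6]. For GCTL\*, Aminof, Murano and Rubin [1, 2] proved that satisfiability is 2ExpTime-Complete and model checking is PSpace-Complete when grades are written in *unary*. Their automata store a state for each counted path. For binary grades they therefore give only 3ExpTime and ExpSpace. The binary case is raised in [1, Section 6], and we know of no later solution.

**Our contributions.** We settle the binary case, and we determine what happens beyond it.

| Coding of grades | Satisfiability | Model checking |
|---|---|---|
| unary [1] | 2ExpTime-Complete | PSpace-Complete |
| binary (Theorems 10, 11) | 2ExpTime-Complete | PSpace-Complete |
| arithmetic circuits (Theorem 13) | 3ExpTime-Complete | PExp-Complete |

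With binary grades we also match the finer bounds known for model checking CTL\* [12]: time linear in the system, space polylogarithmic in the system, and NLogSpace for a fixed formula. Theorem 12 shows that the dependence of our satisfiability algorithm on the grade is essentially optimal.

The upper bounds have two steps. First, we reduce counting minimal paths to counting certain finite paths, called *forks*. Each fork is certified by just three paths, whatever the grade. Second, we count forks up to a threshold. A fork may have many certificates, and a node may inherit doubly exponentially many counting obligations from its ancestors. We show that one small sample per node, called a *sketch*, serves all these obligations without double counting. The lower bounds are proved in the Appendix.

**Related Work.** The closest results are those of [1] and the ExpTime bound of Bianco, Mogavero and Murano for GCTL with binary grades [6]. Our Proposition 8 is an exact counting counterpart of the breakpoint characterization in [1, Proposition 8]. Bárcenas and Lavalle [4] treat binary thresholds on global node counts in finite trees.

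We borrow several techniques. Spreading the successors of a node along a chain, in order to count them in binary, appears in the work of Tobies [16]. Sketches are an exact, deterministic relative of Cohen's samples for estimating the sizes of reachability sets [8]. We verify them with the breakpoint construction of Miyano and Hayashi [13]. Our space bound uses hashing modulo a small prime [10], in the way that Allender, Reinhardt and Zhou use it to count paths up to a small threshold [3]. The satisfiability lower bound builds on the encoding of alternating computations by Vardi and Stockmeyer [17]. The new ingredient there is a counting gadget that compares exponentially long addresses.

## 2 The GCTL\* temporal logic

We use the semantics of [1]. A *labeled transition system* (LTS) $\mathsf S$ has a countable set of states, each labeled by a set of atoms, and a total transition relation. If $\mathsf S$ is finite, $|\mathsf S|$ is its number of states and transitions. Paths are non-empty, and may be finite or infinite. An *extension* of a path $\pi$ is any path that has $\pi$ as a prefix, including $\pi$ itself.

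▶ **Definition 1.** State formulas $\varphi$ and path formulas $\psi$ are given by
$$\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\mathsf E^{\ge h}\psi,\qquad \psi::=\varphi\mid\neg\psi\mid\psi\vee\psi\mid\mathsf X\psi\mid\psi\,\mathsf U\,\psi\mid\psi\,\mathsf R\,\psi ,$$
where $p$ is an atom and $h\in\mathbb N$ is a *grade*. Boolean and temporal operators have their usual meaning. On a finite path, $\mathsf X\psi$ requires a second position, $\psi_1\mathsf U\psi_2$ must be fulfilled within the path, and $\psi_1\mathsf R\psi_2$ additionally requires $\psi_1$ to hold somewhere.

A path is *$\psi$-conservative* if all its extensions satisfy $\psi$. Let $\#(s,\psi)\in\mathbb N\cup\{\infty\}$ be the number of prefix-minimal $\psi$-conservative paths from $s$. Then $s\models\mathsf E^{\ge h}\psi$ iff $\#(s,\psi)\ge h$.

We use three facts from [1, Section 2]. The logic is invariant under unwinding. The quantifier $\mathsf E^{\ge1}$ is the quantifier $\mathsf E$ of CTL\*. For a state formula $\varphi$, the formula $\mathsf E^{\ge h}\mathsf X\varphi$ says that at least $h$ successors satisfy $\varphi$.

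Throughout, $\vartheta$ is the input state formula, $n$ is its number of symbols (each $\mathsf E^{\ge h}$ counts as one), and $g$ is the maximum of $2$ and the grades in $\vartheta$. We write $|\vartheta|$ for its length with grades in binary, so $n+\log g=O(|\vartheta|)$.

Let $B$ be the set of *basic* subformulas of $\vartheta$, namely its atoms and its subformulas $\mathsf E^{\ge h}\psi$. Every subformula of $\vartheta$ can be read as an LTL formula over $B$. A *marking* $a$ assigns a subset of $B$ to each state. Define $\#_a(s,\psi)$ like $\#(s,\psi)$, but evaluate $\psi$ on a path by reading it as an LTL formula on the sequence of marks. This number depends only on the marks of basic subformulas of $\psi$. The marking is *correct* if each $a(s)$ consists of the basic formulas true at $s$. Induction on subformulas gives:

▶ **Lemma 2.** *A marking $a$ is correct iff it agrees with the labeling on atoms and, for all states $s$ and all $\mathsf E^{\ge h}\psi\in B$, we have $\mathsf E^{\ge h}\psi\in a(s)$ exactly when $\#_a(s,\psi)\ge h$.*

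The *type* $\mathrm{tp}(w)$ of a non-empty word $w$ over $2^B$ is the set of subformulas of $\vartheta$ that it satisfies, together with the symbol $\infty$ if $w$ is infinite. Let $\Theta$ be the power set of the set consisting of $\infty$ and the subformulas, so $|\Theta|\le2^{n+1}$. The one-step unfolding laws of the temporal operators define an operation $\cdot:2^B\times\Theta\to\Theta$ with
$$\mathrm{tp}(\sigma w)=\sigma\cdot\mathrm{tp}(w).\tag{1}$$

For each $\tau\in\Theta$, the words of type $\tau$ are accepted by a nondeterministic word automaton $\mathbb A_\tau$ with $2^{O(n)}$ states, whose transitions can be tested in space $O(n)$. If $\infty\in\tau$, this is the Büchi automaton of [18], whose size is exponential in the number of distinct subformulas. Otherwise, it is a finite-word automaton that guesses the types of the suffixes and checks them by (1).

## 3 Profile Graphs and Sketches

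This section treats an abstract counting problem. Fix a finite non-empty set $Q$ and the threshold $g$. Multisets have multiplicities in $\mathbb N\cup\{\infty\}$, and are added and compared pointwise. For a multiset $M$ of subsets of $Q$ and a set $I\subseteq Q$, let $M\langle I\rangle$ be the number of members of $M$ that meet $I$, counted with multiplicity. An element $q$ is *saturated* in $M$ if $M\langle\{q\}\rangle\ge g$. A map $Q\to Q$ acts on subsets by taking images, and on multisets member by member.

A *profile graph* has a countable set $V$ of vertices. Each vertex $v$ carries a set $F(v)\subseteq Q$. For each $d\in\{0,1\}$ it may have a successor $vd$, in which case it also carries a map $f_{v,d}:Q\to Q$. Whenever $u\in\{0,1\}^*$ and the vertex $vu$ is defined, the *profile* $P(v,u)$ is given by
$$P(v,\epsilon)=F(v),\qquad P(v,du)=f_{v,d}(P(vd,u)).$$
Let $M^*(v)$ be the multiset containing $P(v,u)$ once for each such word $u$. We want to determine the numbers $M^*(v)\langle I\rangle$ up to the threshold $g$.

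For an assignment $M$ of multisets to vertices, put
$$\Phi_v(M)=[F(v)]+\sum_d f_{v,d}(M(vd)),$$
where $[F(v)]$ is a one-member multiset and the sum is over the successors that exist. Then $\Phi_v$ is monotone, and $\Phi_v(M^*)=M^*(v)$.

▶ **Definition 3.** An assignment $M$ is a *sketch* if, for every vertex $v$:

1. $M(v)\le M^*(v)$;
2. $M(v)\le\Phi_v(M)$;
3. if a set $P$ has smaller multiplicity in $M(v)$ than in $\Phi_v(M)$, then every element of $P$ is saturated in $M(v)$;
4. $M(v)$ has at most $g|Q|$ members.

▶ **Lemma 4.** *If $M$ is a sketch, then $\min(g,M(v)\langle I\rangle)=\min(g,M^*(v)\langle I\rangle)$ for all $v\in V$ and $I\subseteq Q$.*

**Proof.** Suppose $q$ is saturated in $M(vd)$. Then $q'=f_{v,d}(q)$ is saturated in $\Phi_v(M)$. It is also saturated in $M(v)$: either every set containing $q'$ has the same multiplicity in both multisets, or condition 3 applies. Call a set *full at $v$* if all its elements are saturated in $M(v)$. We have shown that $f_{v,d}$ maps sets full at $vd$ to sets full at $v$.

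Let $M_k(v)$ be the multiset of profiles of words of length less than $k$. Thus $M_0(v)$ is empty and $M_{k+1}(v)=\Phi_v(M_k)$. We claim that the multiplicities satisfy $M_k(v)(P)\le M(v)(P)$ whenever $P$ is not full at $v$. This is clear for $k=0$. If $P$ is not full at $v$, then no set mapped to $P$ by $f_{v,d}$ is full at $vd$. The induction hypothesis and condition 3 give
$$M_{k+1}(v)(P)=\Phi_v(M_k)(P)\le\Phi_v(M)(P)\le M(v)(P).$$
Letting $k$ grow and using condition 1, we get $M^*(v)(P)=M(v)(P)$ for every $P$ that is not full at $v$.

If $I$ contains an element saturated in $M(v)$, then both sides in the lemma equal $g$, by condition 1. Otherwise no set meeting $I$ is full at $v$, so $M(v)\langle I\rangle=M^*(v)\langle I\rangle$. ◀

▶ **Lemma 5.** *Every profile graph has a sketch. If the graph is finite, one can be computed in time $O(|V|\cdot g\cdot|Q|^{O(1)})$.*

**Proof.** We build a set of words $K(v)$ for each vertex, and let $M(v)$ be the multiset of their profiles. The word $\epsilon$ is *offered* to every vertex. Whenever $u$ enters $K(vd)$, the word $du$ is offered to $v$. Offers are examined in rounds, by length. In each round a vertex has finitely many offers, and examines them one at a time. It adds $u$ to $K(v)$ iff $P(v,u)$ contains an element not yet saturated in $M(v)$.

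Condition 1 is immediate. The profiles offered to $v$ form exactly $\Phi_v(M)$, which gives conditions 2 and 3. Each addition increases $\sum_q\min(g,M(v)\langle\{q\}\rangle)$, which gives condition 4. In the finite case there are at most $|V|(1+2g|Q|)$ offers, and each is handled using one counter per element of $Q$. ◀

If the profile graph is a tree, we regard it as an input to a tree automaton, with $F(v)$ and the maps $f_{v,d}$ written at $v$.

▶ **Lemma 6.** *There is a nondeterministic Büchi tree automaton, whose states are pairs of multisets with at most $g|Q|$ members each, with the following properties. It accepts every tree-shaped profile graph, and in every accepting run the first components form a sketch.*

**Proof.** Write $(M(v),O(v))$ for the state at $v$. Put $D(v)=O(v)$ if $O(v)$ is non-empty, and $D(v)=M(v)$ otherwise. The transitions check conditions 2 and 3, and
$$D(v)\le\Phi_v(O).$$
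All states are initial. A state is accepting iff its second component is empty.

Given an accepting run, we must prove condition 1. No infinite branch consists entirely of vertices with non-empty $O$. We may therefore use well-founded induction, in which a vertex with empty $O$ is a base case and any other vertex is treated after its children.

First, $O(v)\le M^*(v)$ for all $v$. The base case is trivial, and otherwise $O(v)\le\Phi_v(O)\le\Phi_v(M^*)=M^*(v)$. Second, $M(v)\le M^*(v)$ for all $v$. In the base case $M(v)\le\Phi_v(O)\le M^*(v)$ by the first claim. Otherwise $M(v)\le\Phi_v(M)\le M^*(v)$ by induction.

To obtain an accepting run, take $K$ and $M$ from the proof of Lemma 5. Define sets $K'(v)$ top-down, starting with the empty set at the root. Put $K'(vd)=\{u:du\in K'(v)\}$ if $K'(v)\ne\emptyset$, and $K'(vd)=\{u:du\in K(v)\}$ otherwise. Since $du\in K(v)$ implies $u\in K(vd)$, we always have $K'(v)\subseteq K(v)$. Let $O(v)$ be the multiset of profiles of the words in $K'(v)$. This gives a run. Along any branch, the longest word in $K'$ gets shorter until $K'$ is empty, so the run is accepting. ◀

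For finite graphs, one can also count without storing a sketch.

▶ **Lemma 7.** *Given a finite profile graph, a vertex $v$, a set $I$, and $h\le g$, one can verify $M^*(v)\langle I\rangle\ge h$ in nondeterministic space $O(\log(g|V||Q|))$. The algorithm tests membership in the sets $F(w)$ only positively.*

**Proof.** Assume $h\ge1$. Consider the nondeterministic word automaton with state set $V\times Q$ and initial states $\{v\}\times I$. It moves from $(w,f_{w,d}(q))$ to $(wd,q)$ on letter $d$, and $(w,q)$ is final iff $q\in F(w)$. It accepts $u$ iff $P(v,u)$ meets $I$. Its language therefore has $M^*(v)\langle I\rangle$ words.

Let $m=|V||Q|$. If the language has at least $h$ words, then it has $h$ words of length at most $\ell=m(h+1)$. Indeed, if it is finite then all its words are shorter than $m$, and otherwise we can pump a cycle.

Identify a word $u$ with the integer whose binary expansion is $1u$. The product of the pairwise differences of these $h$ integers has fewer than $(\ell+1)h^2$ prime divisors. Hence their residues are distinct modulo some prime with $O(\log(mh))$ bits.

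The algorithm guesses a modulus of this size, and then guesses $h$ residues in increasing order. For each residue it guesses, letter by letter, an accepted word with that residue. Words with different residues are different, so the algorithm is sound. ◀

## 4 From GCTL\* to Profile Graphs

Fix an LTS $\mathsf S$ and a marking $a$. In this section, formulas and types are evaluated on the marks. List the successors of each state in a finite or infinite sequence.

Given a subformula $\psi$, call a finite path *live* if it has an infinite extension satisfying $\psi$. A *$\psi$-fork* is a finite path $\pi t$, with $\pi$ non-empty, such that:

- $\pi t$ is live;
- $\pi t'$ is live for some successor $t'$ listed before $t$;
- $\pi$ is not $\psi$-conservative.

▶ **Proposition 8.** *If the one-state path $s$ is not live, then $\#_a(s,\psi)=0$. Otherwise $\#_a(s,\psi)$ is one more than the number of $\psi$-forks starting at $s$.*

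**Proof.** By totality, every conservative path has an infinite extension satisfying $\psi$. This proves the first claim.

Suppose $s$ is live. Let $L$ be the tree of live finite paths from $s$ that have no conservative proper prefix. Its leaves are exactly the finite minimal conservative paths. Every infinite minimal conservative path has all its finite prefixes in $L$. Thus every minimal conservative path is a maximal branch of $L$.

Moreover, every node of $L$ lies on a minimal conservative path. To see this, extend it to an infinite path satisfying $\psi$, and take the shortest conservative prefix, which may be the whole path.

The forks are exactly the nodes of $L$ with an earlier sibling in $L$. From the root, or from any fork, we obtain a maximal branch by always continuing to the first child in $L$. This is a bijection onto the maximal branches that contain finitely many forks.

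If there are $b<\infty$ forks, there are therefore $b+1$ maximal branches. Each has a node lying on no other. That node lies on a minimal conservative path, which must be the branch itself. So the count is $b+1$.

If there are infinitely many forks, there are infinitely many maximal branches, and $L$ has arbitrarily large finite antichains. Incomparable nodes lie on different minimal conservative paths, so the count is infinite. ◀

### The construction of the profile graph $\mathcal G(\mathsf S,a)$.

Let $R(s)$ be the set of types of all paths from $s$. For a transition $e=(s,t)$, let $C(e)=a(s)\cdot R(t)$, which is the set of types of paths beginning with $e$. Let $C^<(e)$ be the union of the sets $C(e')$ over the transitions $e'$ from $s$ that are listed before $e$.

**The vertices** are the transitions of $\mathsf S$. Write $e_s$ for the first transition from $s$. For $e=(s,t)$, put $e0=e_t$, and let $e1$ be the next transition from $s$, if there is one.

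**The profiles** are subsets of $Q=\Theta^3$. For $e=(s,t)$, put
$$F(e)=C(e)\times C^<(e)\times R(s).$$
The map $f_{e,0}$ applies $\tau\mapsto a(s)\cdot\tau$ to each component, and $f_{e,1}$ is the identity. For a subformula $\psi$, let
$$I_\psi=\{(\tau_1,\tau_2,\tau_3):\ \psi,\infty\in\tau_1\cap\tau_2\text{ and }\psi\notin\tau_3\}.$$

Note that $|Q|=2^{O(n)}$, independently of the grades.

▶ **Theorem 9.** *Let $1\le h\le g$. Then $\#_a(s,\psi)\ge h$ iff*
$$\text{some type in }R(s)\text{ contains }\psi\text{ and }\infty,\quad\text{and}\quad M^*(e_s)\langle I_\psi\rangle\ge h-1.\tag{2}$$
*The same holds with $M^*$ replaced by any sketch of $\mathcal G(\mathsf S,a)$.*

**Proof.** The first condition says that $s$ is live. The words $u$ for which $e_su$ is defined correspond bijectively to the finite paths from $s$ with at least one transition: the word $1^{i_0}0\,1^{i_1}0\cdots0\,1^{i_k}$ chooses successor number $i_j$ at step $j$, counting from $0$.

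Suppose $u$ corresponds to $\pi t$, where $\pi=s_0\cdots s_k$. Then $P(e_s,u)$ is obtained from $F((s_k,t))$ by applying $a(s_{k-1}),\dots,a(s_0)$ in turn. By (1), it consists of all triples formed by the type of an extension of $\pi t$, the type of an extension of some $\pi t'$ with $t'$ listed before $t$, and the type of an extension of $\pi$. It meets $I_\psi$ iff $\pi t$ is a $\psi$-fork. Now apply Proposition 8 and Lemma 4. ◀

## 5 Complexity of Satisfiability and Model Checking

▶ **Theorem 10.** *Satisfiability of GCTL\* is decidable in time*
$$\min\Big(2^{\,g\cdot2^{O(n)}},\ \ g^{\,2^{2^{O(n)}}}\Big).$$
*In particular, with binary grades it is decidable in time $2^{2^{O(|\vartheta|)}}$, and is 2ExpTime-Complete.*

**Proof.** Hardness is inherited from CTL\* [17]. For the upper bound we use two standard results on automata over binary trees.

- An alternating parity automaton with $m$ states can be translated into a nondeterministic Streett automaton with $2^{m^{O(1)}}$ states and $m^{O(1)}$ pairs [14].
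- Emptiness of a nondeterministic Streett automaton with $r$ states and $k$ pairs is decidable in time $(rk)^{O(k)}$ [9].

In both, the size of the alphabet contributes a polynomial factor to the running time.

By invariance under unwinding, it suffices to look for a model $\mathsf S$ that is a tree. The graph $\mathcal G(\mathsf S,a)$ is then a binary tree in which every vertex has a $0$-child. Conversely, every such binary tree encodes a total, countably branching tree. The root and the $0$-children are the vertices $e_s$, and the transitions from $s$ are $e_s,e_s1,e_s11,\dots$.

Label each vertex $e=(s,t)$ by $(a(s),R(s),C(e),C^<(e))$. The alphabet has size $2^{2^{O(n)}}$, and the label determines $F(e)$ and the maps $f_{e,d}$.

An alternating parity automaton with $2^{O(n)}$ states can check that a labeling arises in this way from some marking. It verifies the following, treating sets of types one type at a time:

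- $a$ and $R$ are constant along $1$-edges;
- $C(e)$ is obtained by applying the mark at $e$ to the set $R$ at $e0$;
- $C^<(e_s)=\emptyset$ and $C^<(e1)=C^<(e)\cup C(e)$;
- $\tau\in R(s)$ iff some path from $s$ has type $\tau$.

For the last check, it verifies the existence of a path by guessing one and simulating $\mathbb A_\tau$. Each transition of the path takes finitely many $1$-steps and then a $0$-step. To enforce this, Büchi acceptance is signaled only on $0$-steps. The dual automaton verifies that no such path exists.

Translate this automaton into a Streett automaton with $2^{2^{O(n)}}$ states and $2^{O(n)}$ pairs. Take the product with the automaton of Lemma 6, which adds one pair. In the product, require the mark at the root to satisfy $\vartheta$, which is a Boolean combination of basic formulas. At each vertex $e_s$, also require that $\mathsf E^{\ge h}\psi\in a(s)$ iff either $h=0$ or (2) holds for the multiset $M(e_s)$ in the current state. By Lemmas 2 and 6 and Theorem 9, the product accepts exactly the encodings of correctly marked tree models of $\vartheta$.

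The number of multisets of at most $g|Q|$ subsets of $Q$ is bounded both by $(2^{|Q|}+1)^{g|Q|}$ and by $(g|Q|+1)^{2^{|Q|}}$. Since $|Q|$ and the number of pairs are $2^{O(n)}$, the emptiness test takes the stated time. ◀

▶ **Theorem 11.** *Model checking GCTL\* on a finite LTS $\mathsf S$ can be done in time $|\mathsf S|\cdot g\cdot2^{O(n)}$. It can also be done in space $O\big(n\,(n+\log g+\log|\mathsf S|)^2\big)$. In particular, with binary grades it is PSpace-Complete. For each fixed formula it is in NLogSpace.*

**Proof.** Hardness is inherited from LTL [15]. For the upper bounds, evaluate the basic subformulas from the inside out. When treating $\mathsf E^{\ge h}\psi$, use the marking that is correct on the basic subformulas of $\psi$ and omits all others.

For the time bound, compute all sets $R(s)$ by the linear-time emptiness test on the products of $\mathsf S$ with the automata $\mathbb A_\tau$. Then build $\mathcal G(\mathsf S,a)$. This takes time $|\mathsf S|\cdot2^{O(n)}$. Compute a sketch by Lemma 5 and apply Theorem 9. There are at most $n$ such stages.

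For the space bound, put $z=n+\log g+\log|\mathsf S|$ and suppose that the marks are available from an oracle. Membership in $R(s)$ can be verified in nondeterministic space $O(z)$, by guessing an accepting path or lasso in the product. The same then holds for membership in $F(e)$. By Lemma 7, condition (2) can be verified in nondeterministic space $O(z)$, including the space for oracle queries.

Savitch's construction decides (2) in space $O(z^2)$. Answering the queries recursively needs at most $n$ levels, which gives space $O(nz^2)$. For a fixed formula the number of levels is constant, and closure of NLogSpace under complement gives the last claim. ◀

The next theorem shows that the factor $g$ in Theorem 10 is essentially optimal as soon as grades may have superpolynomially many digits. It uses no unproved assumption.

▶ **Theorem 12.** *For no $\varepsilon>0$ and $c\in\mathbb N$ is satisfiability of GCTL\* decidable in time $2^{\,g^{1-\varepsilon}\cdot2^{n^c}}$. This holds even for formulas with $g\le2^{\ell(n)+1}$, where $\ell$ is any non-decreasing function such that $\ell(n)=n^{\omega(1)}$ and $\ell(n)$ is computable in binary in time $n^{O(1)}$.*

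In the *circuit coding*, each grade is given by an arithmetic circuit over $+,-,\times$ and the constant $1$. A circuit of size $m$ has value at most $2^{2^m}$, and can be evaluated in exponential time. The class PExp is the exponential-time analogue of PP, and contains NExpTime.

▶ **Theorem 13.** *With the circuit coding of grades, satisfiability of GCTL\* is 3ExpTime-Complete, and model checking is PExp-Complete. The latter holds even on a fixed LTS with three states.*

## 6 Discussion

With binary grades, the two basic decision problems of GCTL\* have the same complexity as those of CTL\*. The saving over [1] comes from keeping the grade out of the alternating automaton. The grade enters only through the nondeterministic automaton of Lemma 6, and so escapes the exponential cost of removing alternation. Theorem 12 shows that the remaining cost is unavoidable. Likewise, Theorem 13 rules out model checking in time $2^{n^{O(1)}}(|\mathsf S|\log g)^{O(1)}$, unless ExpTime = PExp.

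Both lower bounds use the fact that a finite extension can refute conservativeness. One could instead define conservativeness using infinite extensions only. Our upper bounds carry over to that variant, by requiring $\infty\in\tau_3$ in the definition of $I_\psi$. We leave open whether the lower bounds do.

## References

1. B. Aminof, A. Murano, S. Rubin. Satisfiability and model checking of CTL\* with graded path modalities. arXiv:1410.7551, 2014.
2. B. Aminof, A. Murano, S. Rubin. On CTL\* with graded path modalities. LPAR, 2015.
3. E. Allender, K. Reinhardt, S. Zhou. Isolation, matching, and counting: uniform and nonuniform upper bounds. JCSS, 1999.
4. E. Bárcenas, J. Lavalle. Global numerical constraints on trees. LMCS, 2014.
5. R. Beigel, N. Reingold, D. Spielman. PP is closed under intersection. JCSS, 1995.
6. A. Bianco, F. Mogavero, A. Murano. Graded computation tree logic. ACM TOCL, 2012.
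7. A. Chandra, D. Kozen, L. Stockmeyer. Alternation. JACM, 1981.
8. E. Cohen. Size-estimation framework with applications to transitive closure and reachability. JCSS, 1997.
9. E. A. Emerson, C. Jutla. The complexity of tree automata and logics of programs. SIAM J. Comput., 1999.
10. M. Fredman, J. Komlós, E. Szemerédi. Storing a sparse table with O(1) worst case access time. JACM, 1984.
11. O. Kupferman, U. Sattler, M. Vardi. The complexity of the graded μ-calculus. CADE, 2002.
12. O. Kupferman, M. Vardi, P. Wolper. An automata-theoretic approach to branching-time model checking. JACM, 2000.
13. S. Miyano, T. Hayashi. Alternating finite automata on ω-words. TCS, 1984.
14. D. Muller, P. Schupp. Simulating alternating tree automata by nondeterministic automata. TCS, 1995.
15. A. P. Sistla, E. Clarke. The complexity of propositional linear temporal logics. JACM, 1985.
16. S. Tobies. Complexity results and practical algorithms for logics in knowledge representation. PhD thesis, 2001. arXiv:cs/0106031.
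17. M. Vardi, L. Stockmeyer. Improved upper and lower bounds for modal logics of programs. STOC, 1985.
18. M. Vardi, P. Wolper. Reasoning about infinite computations. Inf. Comput., 1994.

## A Appendix to Section 5: The lower bounds

We use the abbreviation $\mathit{last}(\beta)=\mathsf F(\beta\wedge\neg\mathsf X\,\mathbf{true})$. For propositional $\beta$, it says that the path is finite and that $\beta$ holds at its end.

### A.1 Simulating alternating machines

We use alternating Turing machines in the following standard form. Configurations are words of a fixed length over an alphabet $\Gamma$, with the control state written in the scanned cell. Every computation halts. Each configuration has two successors, numbered $d=0,1$, and both successors of a halting configuration equal that configuration. Symbol $i$ of successor $d$ is $\delta_d(\omega)$, where the *window* $\omega$ consists of symbols $i-1,i,i+1$, padded by an end marker.

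The machine accepts iff its computation tree has a *winning set*. This is a set of nodes that contains the root, contains no rejecting configuration, contains both children of each universal member, and contains a child of each other member.

▶ **Lemma 14.** *Fix such a machine. Suppose its configurations on input $x$ have length $2^\ell>|x|$, where $\ell\ge2$. Then there is a formula, with grades $1$, $2$ and $2^{\ell+1}$ only, that is satisfiable iff $x$ is accepted. Apart from writing out the grade $2^{\ell+1}$, it can be constructed in time polynomial in $|x|+\log\ell$.*

**Proof.** By invariance under unwinding, it suffices to consider tree models.

**The shape.** Each node has exactly one of the kinds *main*, *gate*, *copy* and *sink*. Main and copy nodes have an *index* in $\{0,\dots,\ell-1\}$, written on atoms $c_1,\dots,c_{\lceil\log\ell\rceil}$. The atom $z$ marks index $\ell-1$. These nodes also carry a bit $b$, and main nodes carry two further bits, $b'$ and $\mathit{carry}$. We require the following.

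- The root is a main node of index $0$, marked $\mathit{new}_0$.
- A main or copy node of index $j<\ell-1$ has exactly one child, of the same kind and of index $j+1$.
- A main node of index $\ell-1$ has exactly one gate child. Its other children are main nodes of index $0$. If it satisfies $b\wedge\mathit{carry}$, there are two of them, marked $\mathit{new}_0$ and $\mathit{new}_1$ respectively. Otherwise there is one.
- A gate has exactly two children: a sink, and a copy node of index $0$.
- A sink, or a copy node of index $\ell-1$, has exactly one child, which is a sink.

The atoms $\mathit{new}_d$ hold nowhere else, and $\mathit{new}$ abbreviates their disjunction. Exactly two infinite paths pass through each gate.

A *register* is a chain of $\ell$ nodes of one kind with indices $0,\dots,\ell-1$. A *cell* consists of a main register, its gate, and the copy register below that gate. Its *address* is the number spelled by $b$ on the main register, least significant bit first. A *row* is a maximal chain of consecutive cells in which the first cell, and no other, is marked $\mathit{new}$.

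**The labels.** On a main register, $\mathit{carry}$ holds at index $0$, and holds at index $j+1$ iff $b\wedge\mathit{carry}$ holds at index $j$. Also, $b'$ is the exclusive or of $b$ and $\mathit{carry}$. Thus a cell ends its row iff its address is $2^\ell-1$, and otherwise $b'$ spells its address plus one. The first cell of each row has address $0$.

Every cell carries a window, repeated on all its nodes. The middle entry is the *symbol* of the cell. Consecutive windows in a row overlap correctly, and the end markers occur at the ends of the row. The first row spells the initial configuration on $x$, padded by blanks. Two further atoms are constant on each row. One says whether the control state in the row is universal. The other marks a set of rows satisfying the conditions for a winning set.

All requirements so far have formulas of polynomial size, using CTL\* and formulas $\mathsf E^{\ge2}\mathsf X\varphi$. It remains to compare addresses in different registers.

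**The counting gadget.** Let $v$ be the first node of a cell, and define
$$\begin{aligned}
\mathit{own}&=\neg z\ \mathsf U\ (z\wedge\mathsf X\,\mathit{gate}),\\
\mathit{next}&=\neg z\ \mathsf U\ \big(z\wedge\mathsf X(\mathit{main}\wedge\neg\mathit{new}\wedge\mathit{own})\big),\\
\mathit{succ}_d&=\mathsf X\big(\neg\mathit{new}\ \mathsf U\ (\mathit{new}_d\wedge\mathsf X(\neg\mathit{new}\ \mathsf U\ \mathit{gate}))\big).
\end{aligned}$$
Each of these formulas $\alpha$ holds on a path from $v$ iff the path visits a gate in a certain set $Y_\alpha$. These sets consist, respectively, of the gate of this cell, the gate of the next cell in this row (if any), and all gates of child row $d$.

Let $\chi$ be a formula that holds only on finite paths ending in a copy node. We claim that
$$\#(v,\alpha\wedge\neg\chi)=|Y_\alpha|+\big|\{u\in Y_\alpha:\text{some path from }v\text{ through }u\text{ satisfies }\chi\}\big|.\tag{3}$$
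Indeed, a conservative path itself satisfies $\alpha$, so it visits exactly one gate $u\in Y_\alpha$. If no path through $u$ satisfies $\chi$, then the path ending at $u$ is minimal conservative, and $u$ contributes one. Otherwise that path is not conservative. The two infinite paths through $u$ still satisfy $\alpha\wedge\neg\chi$. Their minimal conservative prefixes go beyond $u$ and are distinct, so $u$ contributes two.

For $p\in\{b,b'\}$ and $d\in\{0,1\}$, define
$$\begin{aligned}
\mathit{diff}(p)&=\mathit{last}(\mathit{copy})\wedge\Big[\neg z\ \mathsf U\ \Big((p\leftrightarrow\neg\mathit{last}(b))\wedge\bigwedge_i(c_i\leftrightarrow\mathit{last}(c_i))\Big)\Big],\\
\mathit{ok}_d&=\bigvee_\omega\big(\text{“the window is }\omega\text{”}\wedge\mathit{last}(\mathit{copy}\wedge\text{“the symbol is }\delta_d(\omega)\text{”})\big).
\end{aligned}$$
Some path from $v$ through a gate $u$ satisfies $\mathit{diff}(p)$ iff the copy register below $u$ differs from the number spelled by $p$ on the register of $v$. At the first node of every cell, we now require
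$$\begin{aligned}
&\neg\mathsf E^{\ge2}(\mathit{own}\wedge\neg\mathit{diff}(b)),\\
&\neg\mathsf E^{\ge2}(\mathit{next}\wedge\neg\mathit{diff}(b')),\\
&\mathsf E^{\ge2^{\ell+1}}\big(\mathit{succ}_d\wedge\neg(\mathit{diff}(b)\vee\mathit{ok}_d)\big)\qquad(d=0,1).
\end{aligned}$$

By (3), the first requirement says that each copy register holds the address of its cell. The second then says that addresses increase by one along a row. Hence each row has exactly $2^\ell$ cells, one for each address.

By (3) again, the third requirement holds iff *every* gate of child row $d$ contributes two. This means that every cell of that row either has an address different from that of $v$, or has the symbol $\delta_d(\omega)$, where $\omega$ is the window of $v$. This is exactly the transition rule of the machine.

The rows of any tree model therefore form the computation tree on $x$, with a winning set. Conversely, a computation tree with a winning set gives a model when labeled as described. ◀

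### A.2 Proof of Theorem 12

**Proof.** We may assume $\varepsilon<1$. Let $t(m)=2^{2^{\ell(m)}}$. By the time hierarchy theorem, some language $L$ is decidable in time $O(t)$ but not in time $O(\sqrt t)$. Alternating space $s$ equals deterministic time $2^{O(s)}$ [7]. With tape compression, $L$ is therefore decided by a machine as in Section A.1, whose configurations have length $2^{\ell(m)}$ on inputs of large length $m$.

Lemma 14 gives a formula with $g=2^{\ell(m)+1}$ and $n=m^{O(1)}$. By padding we may assume $n\ge m$, so that $g\le2^{\ell(n)+1}$. An algorithm as in the statement would decide $L$ in time
$$2^{2^{(1-\varepsilon)\ell(m)+m^{O(1)}}}=t(m)^{o(1)},$$
a contradiction. ◀

### A.3 Proof of Theorem 13

**Proof. Satisfiability.** The upper bound follows from Theorem 10, since $g$ is at most doubly exponential in the input. By [7], every language in 3ExpTime is decided in alternating space $2^\ell$, where $\ell=2^{p(|x|)}$ for a polynomial $p$. Repeated squaring gives a circuit of polynomial size for $2^{\ell+1}$. So Lemma 14 is a polynomial-time reduction.

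**Model checking is in PExp.** Evaluate the basic subformulas from the inside out, as in Theorem 11. For each subformula and state, exponential time suffices to write the grade in binary, build the word automaton from the proof of Lemma 7, and test whether its language is infinite. If the language is finite, its size is a #P function of the automaton, so one PP query compares it with the required threshold.

There are polynomially many adaptive queries in all. After padding the input to exponential length, this is a polynomial-time computation with logarithmically many PP queries. Every language decided in this way is in PP [5]. Hence the original problem is in PExp.

**Model checking is PExp-hard.** Let $L$ be in PExp, and let $x$ be an input. The Cook–Levin construction gives a Boolean circuit with nodes $1,\dots,N$, where $N$ is at most exponential, with the following properties.

- Nodes $1,\dots,r$ are inputs, and node $N>r$ is the output.
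- Each node $j>r$ is the NAND of earlier nodes $j'$ and $j''$.
- The numbers $r$ and $N$, and the map $j\mapsto(j',j'')$, are computable in time polynomial in $|x|$.
- $x\in L$ iff the number $Z$ of satisfying inputs exceeds $2^{r-1}$.

We subject each $y\in\{0,1\}^N$ to tests numbered $r+1,\dots,N+1$. Test $j\le N$ checks that $y_j$ is the NAND of $y_{j'}$ and $y_{j''}$. Test $N+1$ checks that $y_N=1$. The number of strings passing all tests up to $j$ is $2^{N+r-j}$ if $j\le N$, and is $Z$ if $j=N+1$.

We use words over $\{0,1,\diamond\}$. A *block numbered $j$* consists of, in order:

- a value bit;
- a bit saying whether it is a *head* or a *tail* block;
- the number $j$ in binary;
- the values of all wires of a fixed polynomial-size circuit computing $(j',j'')$ from $j$, with dummy outputs where these are undefined;
- the separator $\diamond$.

All blocks have the same polynomial length $k$. Let $H(y)$ be $\diamond$ followed by the head blocks numbered $1,\dots,N$, with values $y_1,\dots,y_N$. Let $T_j$ be the tail block numbered $j$, with value $0$. Define
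$$W=\{H(y):y\in\{0,1\}^N\}\ \cup\ \{H(y)\,T_{N+1}T_N\cdots T_j:\ y\text{ fails test }j\}.$$

An LTL formula $\chi$ of polynomial size holds on exactly the words in $W$. It forces finiteness by $\mathit{last}(\diamond)$. The format, the wire values and the numbering are checked by comparing positions at distance at most $2k$. The bits of the last block can be read from any earlier position by formulas $\mathsf F(p\wedge\mathsf X^i\neg\mathsf X\,\mathbf{true})$ with $i<k$. So $\chi$ can locate the head blocks named in the last block, read their values, and check that the test fails.

We count the non-empty prefixes of words in $W$. The words $H(y)$ have $1+k(2^{N+1}-2)$ such prefixes. The block $T_j$ follows $H(y)$ in some word of $W$ iff $y$ fails a test numbered at most $j$. The number of prefixes ending in a tail block is therefore
$$k\Big(\sum_{j=r+1}^{N}(2^N-2^{N+r-j})+2^N-Z\Big)=k\big((N-r)2^N+2^r-Z\big).$$
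The total is $1+k(A-Z)$, where $A=(N-r+2)2^N+2^r-2$.

Let $\mathsf S$ be the complete graph, with loops, on the states $0,1,\diamond$, each labeled by its own atom. Every infinite path satisfies $\neg\chi$, so every finite path is live. A finite path from $\diamond$ fails to be $\neg\chi$-conservative iff it is a prefix of a word in $W$. Each such prefix has three one-step extensions, of which exactly two are forks. Proposition 8 gives
$$\#(\diamond,\neg\chi)=3+2k(A-Z).$$

Put $h=3+2k(A-2^{r-1})$. By repeated squaring, an arithmetic circuit for $h$ can be built in polynomial time. Finally, $x\in L$ iff $Z>2^{r-1}$, which holds iff the state $\diamond$ satisfies $\neg\mathsf E^{\ge h}\neg\chi$. ◀
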